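\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\begin{document}
\title{Dense Gaussian Sensor Networks: Minimum Achievable Distortion
at All Power Levels and Its Leading Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately a collector node can reconstruct a Gaussian
random process from $N$ sensors that share a cooperative multiple
access channel with total power $P$. When the $k$th Karhunen-Loeve
eigenvalue decays as $k^{-x}$, Liu and Ulukus showed that the minimum
distortion is of order $(\log NP)^{1-x}$ for $P$ between
$N^{-1/2+\epsilon}$ and a stretched exponential in $N$, and left
smaller powers open. Assuming only a H\"older continuous
autocorrelation, we prove that this law holds whenever
$NP\to\infty$, until the sampling error takes over. For Gauss-Markov
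and Brownian processes this gives the order of the distortion for
every $N$ and $P$. We then turn to the leading constant. For standard
bounded path-loss gains, the cut-set bound is asymptotically exact
whenever $NP\to\infty$ and $\log NP=N^{o(1)}$. It is not exact for all
gains: for the Gauss-Markov process with equal gains and
superpolynomial power, the minimum distortion exceeds it by the factor
$\pi^2/8$, and no choice of gains gives a larger factor. Finally, we
extend the order optimality of separation to $P\ge N^{-1+\epsilon}$.
\end{abstract}

\section{Introduction}
A dense sensor network takes many strongly correlated measurements of
one physical field and has little power with which to report them. In
the model considered here, $N$ sensors sample a Gaussian process on an
interval. They transmit with total power $P$ over a Gaussian channel
on which they can also hear one another, and a collector node
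estimates the whole process. We are interested in the smallest mean
squared error $D^N$ that any coding scheme can achieve.

Gastpar and Vetterli \cite{GV1} showed that joint source-channel
coding can be far better than separation when the field has finitely
many degrees of freedom. Liu and Ulukus \cite{LU} introduced the
present model, in which the field has infinitely many, with variances
of order $k^{-x}$. They proved that $D^N=\Theta((\log NP)^{1-x})$ when
$N^{-1/2+\epsilon}\le P\le e^{N^{c}}/N$, where $c$ depends on the
process. Their result requires smoothness conditions on the
autocorrelation and on the eigenfunctions. For $P$ between $N^{-1}$ and
$N^{-1/2}$ their lower bound tends to zero while their upper bound does
not, and they pose this range as an open problem. For the Gauss-Markov
process they report a ratio of about $0.27$ between the constants in
the two bounds. We know of no later improvement for this model. Their
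channel code is the two-hop amplify-and-forward scheme of \cite{GV2},
and the exponent $-1/2$ is characteristic of two-hop relaying
\cite{DH,ND}.

The source coding part of the problem has been studied separately.
Kashyap et al.\ \cite{KLXL} and Neuhoff and Pradhan \cite{NP} showed
that the sum rate of Berger-Tung coding \cite{BT} stays bounded as the
sensors become dense, and \cite{NP} gives its limit for stationary
processes. Wang, Chen and Wu \cite{WCW} gave conditions under which
this sum rate is optimal for encoders with separate links that do not
interact. Such converses do not cover our network, where the sensors
interact and the channel adds their signals. Even for linear functions
of two sources, structured codes make converses difficult \cite{Wag}.

We first close the open range of powers. Nearby sensors see almost the
same samples. With a short code they therefore produce the same
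codeword, and their signals add coherently without any exchange of
messages. Coherent transmission of a common part goes back to
\cite{CES}, and nearly common parts have been exploited in
\cite{WKA} and, by means of short codes, in \cite{SP,Pad}. We build our
code from the Poisson construction of \cite{LE,LA}, and we add a bound
on its stability under perturbation of the source.

We then ask whether the cut-set bound gives the exact leading constant.
The answer depends on the gains between the sensors. For path-loss
gains it does, because clusters of sensors can exchange data in
parallel and imitate a centralized encoder. For equal gains it need
not, and for the Gauss-Markov process we prove a new converse that
matches the Berger-Tung constant. The converse combines the forward and
backward drifts used in the time reversal of diffusions \cite{Fol} with
the product structure of protocol transcripts \cite{BJKS}. The results
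are collected in Section~\ref{sec:comp}, and the cases that remain open
are listed in Section~\ref{sec:rem}.

\section{System Model}
We use the model of \cite{LU}, with the interval rescaled to $[0,1]$.
Let $S(t)$ be a zero-mean Gaussian process with continuous
autocorrelation $K(t,s)$. Sensor $i$ is located at $t_i=(i-1)/(N-1)$,
$i=1,\dots,N$, and the collector is node $0$. In each time slot, node
$j$ receives
\begin{align}
Y_j=\sum_{1\le i\le N,\ i\ne j}h_{ij}X_i+Z_j,\qquad j=0,1,\dots,N,
\end{align}
where all noise variables are independent standard normals. The gains
are fixed and known, and satisfy $0<h_-\le h_{ij}\le h_+$ with $h_\pm$
independent of $N$.

A code of block length $n$ uses $n$ slots for $n$ independent
realizations $S^{(1)},\dots,S^{(n)}$. The input $X_i(l)$ in slot $l$ is
a function of the $n$ samples of sensor $i$ and of
$Y_i(1),\dots,Y_i(l-1)$, subject to
$\frac1n\sum_lE[X_i(l)^2]\le P/N$. From $Y_0(1),\dots,Y_0(n)$ the
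collector forms estimates $\hat S^{(l)}$, and the distortion is
\begin{align}
\frac1n\sum_{l=1}^nE\|S^{(l)}-\hat S^{(l)}\|^2 ,
\end{align}
where $\|\cdot\|$ is the norm of $L^2[0,1]$. We write $D^N$ for its
infimum over all $n$ and all codes. A code is \emph{non-listening} if
no input depends on the signals received by the sensors.

The power $P$ may depend on $N$. Throughout,
\begin{align}
\Gamma=NP,\qquad R=\tfrac12\log\Gamma .
\end{align}
Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $f\sim g$
means $f/g\to1$. The letters $c$ and $C$ denote positive constants
which may change from line to line. They may depend on the process and
on $h_\pm$, but not on $N$, $P$ or the individual gains.

\section{A Class of Gaussian Random Processes}
Let $\lambda_1\ge\lambda_2\ge\cdots$ and $\phi_1,\phi_2,\dots$ be the
eigenvalues and eigenfunctions of $K$. We denote by $\mathcal B$ the
class of processes with the following two properties.
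\begin{enumerate}
\item $\lambda_k\sim dk^{-x}$ for some $d>0$ and $x>1$.
\item $E(S(t)-S(s))^2\le B|t-s|^\alpha$ for some $B$ and $\alpha>0$.
\end{enumerate}
The class in \cite{LU} requires in addition that $\alpha>1/2$, that the
eigenvalues obey a finer estimate, and that the eigenfunctions satisfy
two smoothness conditions.

At very large powers the sampling error matters. To measure it, call
$a>0$ \emph{admissible} if there are an integer $p\ge1$ and a constant
$B'$ such that every interval $I\subseteq[0,1]$ carries a random
polynomial $\pi_I$ of degree less than $p$ with
\begin{align}
\sup_{t\in I}E(S(t)-\pi_I(t))^2\le B'|I|^a .\label{adm}
\end{align}
This imposes no new restriction, since $a=\alpha$ is admissible with
$p=1$. The exponent $a=x-1$ is admissible for Brownian motion and the
Brownian bridge ($x=2$), for fractional Brownian motion with Hurst
index $H$ ($x=2H+1$ \cite{Bro}), and, by Taylor's formula, for
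$j$-times integrated Brownian motion ($x=2j+2$ \cite{GHT}). Our main
example is the Gauss-Markov process
\begin{align}
K(t,s)=\frac{\sigma^2}{2\eta}e^{-\eta|t-s|},\label{GM}
\end{align}
for which $x=2$, $a=\alpha=1$ and $d=\sigma^2/\pi^2$ \cite{LU}.

Two rate-distortion curves, parametrized by $\theta>0$, will appear:
\begin{align}
R_c(\theta)&=\sum_k\frac12\log^+\frac{\lambda_k}{\theta},&
D_c(\theta)&=\sum_k\min(\theta,\lambda_k),\\
R_b(\theta)&=\sum_k\frac12\log\Big(1+\frac{\lambda_k}{\theta}\Big),&
D_b(\theta)&=\sum_k\frac{\lambda_k\theta}{\lambda_k+\theta}.
\end{align}
The first is the rate-distortion curve of a centralized encoder
\cite{Ber}. The second is the dense limit of Berger-Tung coding, as in
\cite{NP}. Define
\begin{align}
d_c=\frac{d\,x^x}{x-1},\qquad
d_b=\frac dx\left(\frac{\pi}{\sin(\pi/x)}\right)^x .
\end{align}

\begin{Lem}\label{asym}
Let $S\in\mathcal B$. As $\theta\to0$, both rates are
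$\Theta(\theta^{-1/x})$, and
\begin{align}
D_c(\theta)\sim d_c\,(2R_c(\theta))^{1-x},\qquad
D_b(\theta)\sim d_b\,(2R_b(\theta))^{1-x}.
\end{align}
For all $\theta>0$, $R_b(\theta)\le C\theta^{-1/x}$ and
$D_b(\theta)\le C\theta^{1-1/x}$.
\end{Lem}
The computation is in Appendix~\ref{app:asym}.

\section{Lower Bounds on the Achievable Distortion}
\subsection{The Class of Gaussian Random Processes in $\mathcal B$}
We begin with the cut-set bound of \cite{LU}, together with the error
caused by taking only $N$ samples.

\begin{Theo}\label{cut}
For $S\in\mathcal B$ and all $N\ge2$ and $P>0$,
\begin{align}
D^N\ge c\left[(\log(2+\Gamma))^{1-x}+N^{1-x}\right].
\end{align}
As $\Gamma\to\infty$, $D^N\ge(1-o(1))\,d_c(\log\Gamma)^{1-x}$.
\end{Theo}
We recall the argument in Appendix~\ref{app:cut}.

\subsection{The Gauss-Markov Process}
The cut-set bound treats the sensors as one encoder. The next bound
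uses the fact that they are not.

\begin{Theo}\label{conv}
Let $S$ be the process (\ref{GM}), and let $N\ge2$ and $P>0$.
\begin{enumerate}
\item[(i)] For arbitrary gains, every non-listening code has distortion
at least
\begin{align}
\frac{\sigma^2}{2\log(1+2h_+^2\Gamma)+2\eta}.
\end{align}
\item[(ii)] If all gains are equal to $h$, then, with no restriction on
the code,
\begin{align}
D^N\ge\frac{\sigma^2}{2\log(1+2(N+1)h^2\Gamma)+2\eta}.
\end{align}
\end{enumerate}
\end{Theo}
Appendix~\ref{app:conv} contains the proof. Cut the interval at any
point. Given the received sum, the sensors on either side of the cut
can compute the partial sum contributed by the left side. Conditioning
on that partial sum makes the two sides independent. The best estimates
of the forward and backward innovations at the cut are then orthogonal,
and this gives the improvement.

\section{Upper Bounds on the Achievable Distortion}
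\subsection{Arbitrary Channel Gains}
We need a Berger-Tung code that is short, and whose encoders rarely
change their output when the input is slightly perturbed. Let
$V=(V_1,\dots,V_M)$ be a zero-mean Gaussian vector with covariance
$\Sigma$, and let $U=V+G$, where $G$ is an independent standard normal
vector. Put $r_j=\frac12\log\mathrm{Var}(U_j\mid U_1,\dots,U_{j-1})$.
Then
\begin{align}
0\le r_j\le\tfrac12EV_j^2,\qquad
\sum_jr_j=\tfrac12\log\det(I+\Sigma).\label{rates}
\end{align}
Let $\mathbf V_j\in\mathbb R^m$ list the values of $V_j$ in $m$
independent realizations of the source.

\begin{Lem}\label{code}
Let $L_j=\lceil\exp(mr_j+2m^{3/4})\rceil$. There exist common
randomness $\omega$ independent of the source, encoders
$f_j(\cdot,\omega):\mathbb R^m\to\{1,\dots,L_j\}$, and random vectors
$\mathbf U_j\in\mathbb R^m$ with the following properties.
\begin{enumerate}
\item[(a)] The vectors $\mathbf U_j-\mathbf V_j$ are independent
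standard normal vectors, independent of the source.
\item[(b)] All $\mathbf U_j$ can be decoded from $\omega$ and the
labels $f_j(\mathbf V_j,\omega)$, with error probability at most
$3Mm^{-1/2}$.
\item[(c)] For $v\in\mathbb R^m$ and $\varepsilon\le m^{-1/2}$, the
encoder $f_j(\cdot,\omega)$ is constant on the ball of radius
$\varepsilon$ about $v$ with probability at least
$1-C\varepsilon\sqrt m$, where $C$ is an absolute constant.
\end{enumerate}
\end{Lem}
Parts (a) and (b) follow the method of \cite{LA}. All three parts are
proved in Appendix~\ref{app:code}. The next lemma chooses the vector
$V$.

\begin{Lem}\label{spec}
Let $S\in\mathcal B$, let $a$ be admissible with degree bound $p$, let
$r\ge1$, and let $\Delta\le1/p$ be a positive multiple of $1/(N-1)$.
There are $M\le1/\Delta$ distinct sensor positions $\tau_j$ and numbers
$c_j$ with $c_j^2\le C\Delta r^x$ such that, for $V_j=c_jS(\tau_j)$,
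\begin{align}
\sum_jr_j\le r,\qquad
E\|S-E[S\mid U]\|^2\le C(r^{1-x}+\Delta^a).\label{spec1}
\end{align}
If $r\to\infty$ and $\Delta^\alpha=o(r^{1-x})$, the last bound may be
replaced by $(1+o(1))\,d_b(2r)^{1-x}$.
\end{Lem}
This is shown in Appendix~\ref{app:spec}.

In our scheme, every sensor close to $\tau_j$ applies $f_j$ to its own
samples. By part (c) of Lemma~\ref{code}, these sensors almost always
obtain the same label. The clusters take turns sending their labels. A
cluster holding a fraction $(\log\Gamma)^{-O(1)}$ of the sensors is
small enough to agree, and large enough to reach the rate
$R-O(\log R)$.

\begin{Theo}\label{upper}
Let $S\in\mathcal B$ and let $a$ be admissible. For all $N\ge2$, all
$P>0$ and all gains,
\begin{align}
D^N\le C\left[(\log(2+\Gamma))^{1-x}+N^{-a}\right].\label{up1}
\end{align}
If $\Gamma\to\infty$ and $\log\Gamma=o(N^{\alpha/(x-1)})$, then
\begin{align}
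D^N\le(1+o(1))\,d_b(\log\Gamma)^{1-x}.\label{up2}
\end{align}
Both bounds are attained by non-listening codes with
$|X_i|\le\sqrt{P/N}$ and block length polynomial in $\log(2+\Gamma)$.
\end{Theo}
The proof is given in Appendix~\ref{app:upper}.

\subsection{Path-Loss Channel Gains}
Suppose now that $h_{ij}=g(t_i,t_j)$ for $i,j\ge1$, where
$g:[0,1]^2\to[h_-,h_+]$ is a fixed Lipschitz function. The gains
$h_{i0}$ remain arbitrary. We call $g$ \emph{nondegenerate} if, for
every $J$, there are points $b_1,\dots,b_J$ and a partition of $[0,1]$
into finitely many intervals with the following property. On each
interval, the functions $g(\cdot,b_1),\dots,g(\cdot,b_J)$ are linearly
independent and extend analytically to a neighborhood of its closure.

Every real-analytic $g$ that is not a finite sum of products
$u(t)v(s)$ is nondegenerate. So are the bounded path-loss laws
\begin{align}
g(t,s)=(1+|t-s|)^{-\beta},\qquad
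g(t,s)=(d_0^2+(t-s)^2)^{-\beta/2},\qquad \beta,d_0>0 .
\end{align}
Indeed, for distinct $b_q\in(0,1)$, the analytic continuations of the
functions $g(\cdot,b_q)$ blow up at distinct points.

\begin{Theo}\label{exact}
Let $S\in\mathcal B$ and let $g$ be nondegenerate. If
$\Gamma\to\infty$ and $\log\Gamma=N^{o(1)}$, then
\begin{align}
D^N\le(1+o(1))\,d_c(\log\Gamma)^{1-x}.
\end{align}
\end{Theo}
The scheme, analyzed in Appendix~\ref{app:exact}, uses $J$ teams of
sensors. By zero-forcing, the clusters deliver accurate descriptions of
$J$ different source blocks to the $J$ teams at once. This takes a
small fraction of the time when $J$ is large. Each team then acts as a
centralized encoder for its block.

\subsection{Separation-Based Schemes}
A scheme is \emph{separation-based} if each sensor maps its samples to
an index, and the indices are carried by a channel code that is
reliable for every combination of indices. The schemes above are not of
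this kind, since they rely on neighbors holding equal indices. Let
$D^N_{\rm sep}$ be the minimum distortion under separation. Repeating
the amplify-and-forward step gives the following bound.

\begin{Theo}\label{sep}
Let $S\in\mathcal B$ and let $a$ be admissible. For all $N\ge2$, all
$\Gamma\ge2$ and all gains,
\begin{align}
D^N_{\rm sep}\le C\left[\left(\min\left\{\log\Gamma,
\frac{(\log\Gamma)^2}{\log N}\right\}\right)^{1-x}+N^{-a}\right].
\end{align}
\end{Theo}
See Appendix~\ref{app:sep} for the proof.

\section{Comparison of the Lower and Upper Bounds}\label{sec:comp}
\subsection{Order-wise Comparison}
Theorems \ref{cut}, \ref{upper} and \ref{sep} give the following.

\begin{Cor}
Let $S\in\mathcal B$, let $a$ be admissible, and let the gains be
arbitrary. Then
\begin{align}
D^N=\Theta\big((\log(2+NP))^{1-x}\big)\qquad\text{whenever}\qquad
\log(2+NP)\le N^{a/(x-1)}.\label{range}
\end{align}
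If $a=x-1$, then, uniformly over all $N\ge2$ and $P>0$,
\begin{align}
D^N=\Theta\big(\min\{N,\log(2+NP)\}^{1-x}\big).
\end{align}
In both cases, separation is order-optimal when $P\ge N^{-1+\epsilon}$
for a fixed $\epsilon>0$.
\end{Cor}

There is no lower restriction on the power, so the problem left open in
\cite{LU} has a positive answer. In particular, $D^N\to0$ as
$N\to\infty$ if and only if $NP\to\infty$. For the Gauss-Markov
process, the range $N^{-1/2+\epsilon}\le P\le e^{N^{1/4}}/N$ of
\cite{LU} is replaced by all $P>0$.

The upper limit in (\ref{range}) cannot be raised for the whole class.
Take $0<\alpha<1$, and let $K$ have eigenfunctions
$\sqrt2\sin(k\pi t)$ with eigenvalues $(k\pi)^{-2}$, increased by
$k^{-\alpha}$ when $k$ is a power of two. Only $O(\log(1/\theta))$ of
the eigenvalues above $\theta$ are affected, so $x=2$. Condition 2
holds because
$\sum_j2^{-j\alpha}\min(1,4^j|t-s|^2)\le C|t-s|^\alpha$. When $N-1$ is
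a power of two, the eigenfunction with $k=N-1$ vanishes at every
sensor. Hence $D^N\ge N^{-\alpha}$, whatever the power.

\subsection{Comparison of the Constants}
Theorems \ref{cut}--\ref{exact} give the following.

\begin{Cor}\label{const}
Let $S\in\mathcal B$, $\Gamma\to\infty$ and
$\log\Gamma=o(N^{\alpha/(x-1)})$. For arbitrary gains,
\begin{align}
d_c-o(1)\le(\log\Gamma)^{x-1}D^N\le d_b+o(1).
\end{align}
\begin{enumerate}
\item[(i)] For nondegenerate path-loss gains and
$\log\Gamma=N^{o(1)}$, we have $D^N\sim d_c(\log\Gamma)^{1-x}$.
\item[(ii)] For the Gauss-Markov process with equal gains and
$\log\Gamma/\log N\to\infty$, we have $D^N\sim d_b/\log\Gamma$.
\item[(iii)] For the Gauss-Markov process with arbitrary gains, the
minimum distortion of non-listening codes is asymptotic to
$d_b/\log\Gamma$.
\end{enumerate}
\end{Cor}

Part (i) includes a fixed total power and a fixed power per sensor, the
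two cases emphasized in \cite{LU}. For arbitrary gains, the ratio of
the constants is
\begin{align}
\frac{d_b}{d_c}=\frac{x-1}{x}\left(\frac{\pi/x}{\sin(\pi/x)}\right)^x .
\end{align}
It tends to $1$ as $x\to1$ and as $x\to\infty$. Numerically, its
largest value is about $1.254$.

For the Gauss-Markov process, $d_c=4\sigma^2/\pi^2$ and
$d_b=\sigma^2/2$. The ratio of the lower constant to the upper one is
thus $8/\pi^2\approx0.81$, against $0.27$ in \cite{LU}. By parts (i)
and (ii), neither constant can be improved without information on the
gains. For instance, when $\log\Gamma=(\log N)^2$, path-loss gains
attain the first and equal gains attain the second. The cut-set bound
already fails to be exact at a polynomial power. For equal gains and
$P=N^4$, Theorem~\ref{conv} gives the constant $5\sigma^2/12>d_c$.

\section{Further Remarks}\label{sec:rem}
Our lower bounds use only the sum of the power constraints. They also
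remain valid if the collector sends feedback, even noiselessly, since
their proofs allow the inputs to depend on its past observations. The
results therefore cover these two variants of the model as well.

Some questions are not settled here. We have not found the constant for
an arbitrary gain matrix. For equal gains we have found it only for the
Gauss-Markov process at superpolynomial power. At polynomial power, the
factor $N+1$ in Theorem~\ref{conv}(ii) leaves a gap. This factor
reflects the ability of the sensors to average their receiver noises.
When $\Gamma\to\infty$ with $\Gamma=N^{o(1)}$, we know the order of
$D^N$ but not whether separation attains it. Finally, when $x-1$ is not
admissible, our bounds need not meet beyond the range (\ref{range}).

\section{Conclusions}
The distortion of a dense Gaussian sensor network is of order
$(\log NP)^{1-x}$ from the smallest useful power up to the sampling
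limit, and the sensors need not listen to each other to achieve this
order. Listening can improve the constant. With path-loss gains, the
network asymptotically matches a centralized encoder. With equal gains,
a Gauss-Markov source and superpolynomial power, it does no better than
Berger-Tung coding.

\section{Appendix}
\subsection{Proof of Lemma \ref{asym}}\label{app:asym}
Put $n_\theta=(d/\theta)^{1/x}$. Each summand is monotone in
$\lambda_k$, and all but finitely many $\lambda_k$ lie between
$(1\pm\epsilon)dk^{-x}$. The exceptional terms contribute
$O(\log(1/\theta))$ to the rates and $O(\theta)$ to the distortions.
Comparing sums with integrals and letting $\epsilon\to0$ gives
\begin{align*}
\frac{2R_c}{n_\theta}&\to\int_0^1\log u^{-x}\,du=x,&
\frac{D_c}{\theta n_\theta}&\to\int_0^\infty\min(1,u^{-x})\,du
=\frac x{x-1},\\
\frac{2R_b}{n_\theta}&\to\int_0^\infty\log(1+u^{-x})\,du
=\frac\pi{\sin(\pi/x)},&
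\frac{D_b}{\theta n_\theta}&\to\int_0^\infty\frac{du}{1+u^x}
=\frac{\pi/x}{\sin(\pi/x)}.
\end{align*}
Since $\theta n_\theta=d\,n_\theta^{1-x}$, eliminating $n_\theta$ gives
the asymptotic formulas. The bounds for all $\theta$ follow from
$\lambda_k\le Ck^{-x}$ and the last two integrals.

\subsection{Proof of Theorem \ref{cut}}\label{app:cut}
By the Cauchy-Schwarz inequality, $\sum_ih_{i0}X_i$ has average power
at most $h_+^2\Gamma$. The mutual information between the source block
and the collector's observation is therefore at most
$\frac n2\log(1+h_+^2\Gamma)$. By the converse to the rate-distortion
theorem, $D^N\ge D_c(\theta)$, where
$R_c(\theta)=\frac12\log(1+h_+^2\Gamma)$. Lemma~\ref{asym} gives the
claims involving $\Gamma$.

The conditional mean of $S$ given all $N$ samples lies in a fixed
subspace of dimension at most $N$. Hence also
$D^N\ge\sum_{k>N}\lambda_k\ge cN^{1-x}$.

\subsection{Proof of Theorem \ref{conv}}\label{app:conv}
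Fix a code of block length $n$, and regard $S(t)$ as a vector in
$\mathbb R^n$. In case (i), write $h=h_+$.

\emph{Step 1: a common observation.} In case (i), let $\bar Z=Z_0$ and
$\nu=1$, and let $\Omega$ be a constant. In case (ii), let
$\bar Z=\frac1{N+1}\sum_{j=0}^NZ_j$ and $\nu=1/(N+1)$, and let
$\Omega=(Z_j-\bar Z)_{0\le j\le N}$, over all slots. In both cases,
$S$, $\bar Z$ and $\Omega$ are independent, and $\bar Z$ has
independent $\mathcal N(0,\nu)$ entries. Put
\begin{align*}
\bar Y=\sum_ih_{i0}X_i+\bar Z,\qquad Y=(\bar Y,\Omega).
\end{align*}
In case (ii), $Y_j=\bar Y-hX_j+(Z_j-\bar Z)$ for $j\ge1$. Thus, by
induction on $l$, in both cases $X_i(l)$ is a function of $S(t_i)$,
$\Omega$ and $\bar Y(1),\dots,\bar Y(l-1)$. The collector's observation
is a function of $Y$.

Write $\bar Z=Z_L+Z_R$, where $Z_L$ and $Z_R$ are independent with
$\mathcal N(0,\nu/2)$ entries. Given one of them, the other is fresh
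Gaussian noise in every slot. The chain rule and the maximum entropy
bound give
\begin{align}
I(S;Y\mid Z_L)\le nC_0,\quad I(S;Y\mid Z_R)\le nC_0,\qquad
C_0=\tfrac12\log(1+2h^2\Gamma/\nu).\label{info}
\end{align}

\emph{Step 2: cutting the interval.} Let $J$ be a multiple of $N-1$,
and put $S_j=S(j/J)$ for $0\le j\le J$. Define
\begin{align*}
T_j=Z_L+\sum_{t_i\le j/J}h_{i0}X_i,\qquad
T_j'=\bar Y-T_j=Z_R+\sum_{t_i>j/J}h_{i0}X_i .
\end{align*}
Let $\varphi$ be the $\mathcal N(0,\nu/2)$ density. Given $\Omega$, the
joint density of $(S_0,\dots,S_J,T_j,T_j')$ is
\begin{align*}
p(S_{\le j})\,p(S_{>j}\mid S_j)\prod_{l=1}^n
\varphi\Big(T_j(l)-\sum_{t_i\le j/J}h_{i0}X_i(l)\Big)\,
\varphi\Big(T_j'(l)-\sum_{t_i>j/J}h_{i0}X_i(l)\Big).
\end{align*}
Here we used the Markov property of $S$, and each $X_i(l)$ is a
function of $S(t_i)$, $\Omega$ and the past of $T_j+T_j'$. The density
factors, so $S_{<j}$ and $S_{>j}$ are conditionally independent given
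$\mathcal G_j=(S_j,T_j,Y)$. Moreover, $T_j$ and $Z_L$ determine each
other given $(S_{\le j},Y)$, while $T_j$ and $Z_R$ determine each other
given $(S_{\ge j},Y)$.

\emph{Step 3: forward and backward innovations.} Let
$K_0=\sigma^2/(2\eta)$, $\rho=e^{-\eta/J}$ and $v=K_0(1-\rho^2)$, so
that $Jv\to\sigma^2$ as $J\to\infty$. The innovations
$\xi_j^\pm=S_{j\pm1}-\rho S_j$ have law $\mathcal N(0,vI)$. The vector
$\xi_j^+$ is independent of $S_{\le j}$, and $\xi_j^-$ is independent
of $S_{\ge j}$. Put $\beta_j^\pm=E[\xi_j^\pm\mid\mathcal G_j]$. By
Step 2,
\begin{align*}
\beta_j^+=E[\xi_j^+\mid S_{\le j},Z_L,Y],\qquad
\beta_j^-=E[\xi_j^-\mid S_{\ge j},Z_R,Y],
\end{align*}
and, for $0<j<J$,
\begin{align}
E\langle\beta_j^+,\beta_j^-\rangle=E\langle\xi_j^+,\xi_j^-\rangle=0 .
\label{orth}
\end{align}
A law with mean $\beta$ has relative entropy at least $|\beta|^2/(2v)$
with respect to $\mathcal N(0,vI)$. Hence
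$E|\beta_j^+|^2\le2v\,I(S_{j+1};Y\mid S_{\le j},Z_L)$. The chain rule
and (\ref{info}) give $\sum_{j<J}E|\beta_j^+|^2\le2vnC_0$. The same
argument applies backwards. By (\ref{orth}), the vectors
$\beta_j=\beta_j^++\beta_j^-$ satisfy
\begin{align}
\sum_{0<j<J}E|\beta_j|^2\le4vnC_0 .\label{beta}
\end{align}

\emph{Step 4: the distortion.} Let $\bar S(t)=E[S(t)\mid Y]$, which is
mean-square continuous, and write $\bar S_j=\bar S(j/J)$. Put
\begin{align*}
F=\frac1n\int_0^1E|\bar S(t)|^2dt,\qquad D=K_0-F .
\end{align*}
The distortion of the code is at least $D$. Since
$\bar S_{j+1}-\rho\bar S_j=E[\beta_j^+\mid Y]$ and $1-\rho=O(1/J)$,
Step 3 shows that $\sum_jE|\bar S_{j+1}-\bar S_j|^2\to0$ as
$J\to\infty$.

Let $\psi_j=\bar S_j-(F/K_0)S_j$. This is a function of
$\mathcal G_j$, and $\xi_j^\pm$ is orthogonal to $S_j$. Therefore
\begin{align*}
E\langle\beta_j,\psi_j\rangle
=E\langle\xi_j^++\xi_j^-,\bar S_j\rangle
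=E\langle\bar S_{j+1}+\bar S_{j-1}-2\bar S_j,\bar S_j\rangle
+2(1-\rho)E|\bar S_j|^2 .
\end{align*}
Sum over $0<j<J$. The second differences contribute
\begin{align*}
-\sum_{j<J}E|\bar S_{j+1}-\bar S_j|^2
+E\langle\bar S_J-\bar S_{J-1},\bar S_J\rangle
-E\langle\bar S_1-\bar S_0,\bar S_0\rangle ,
\end{align*}
which tends to zero. Using also
$E\langle\bar S_j,S_j\rangle=E|\bar S_j|^2$, we obtain
\begin{align*}
\frac1n\sum_jE\langle\beta_j,\psi_j\rangle\to2\eta F,\qquad
\frac1{nJ}\sum_jE|\psi_j|^2\to F-\frac{F^2}{K_0}=\frac{FD}{K_0}.
\end{align*}
The Cauchy-Schwarz inequality and (\ref{beta}) now give
$4\eta^2F^2\le4\sigma^2C_0FD/K_0$. Hence $\eta(K_0-D)\le2C_0D$, which
also holds when $F=0$. This is $D\ge\sigma^2/(4C_0+2\eta)$, and both
parts follow.

\subsection{Proof of Lemma \ref{code}}\label{app:code}
For each $j$, independently, take a unit-rate Poisson process of points
$(u,t)\in\mathbb R^m\times(0,\infty)$, with independent labels uniform
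on $\{1,\dots,L_j\}$. These processes form $\omega$. Let $\varphi_v$ be
the $\mathcal N(v,I)$ density. On input $v$, encoder $j$ selects the
point $(u^*,t^*)$ that minimizes $t/\varphi_v(u)$, and outputs its
label.

By the mapping theorem, $u^*$ has density $\varphi_v$, and
$\tau=t^*/\varphi_v(u^*)$ is an independent exponential variable of
mean one. Given the selected point, the others form a unit-rate Poisson
process on $\{t>\tau\varphi_v(u)\}$. Taking $\mathbf U_j=u^*$ for
$v=\mathbf V_j$ proves (a).

For (b), decode in the order $j=1,\dots,M$. Let $\psi$ be the
conditional density of $\mathbf U_j$ given the true
$\mathbf U_1,\dots,\mathbf U_{j-1}$. Among the points with the received
label, the decoder selects the one that minimizes $t/\psi(u)$.
Condition on the source, the other Poisson processes, and the point
selected by the encoder. The expected number of competing points with
the same label and a smaller score is at most
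\begin{align*}
\frac1{L_j}\int\frac{t^*\psi(u)}{\psi(u^*)}\,du
=\frac{\tau\,\varphi_v(u^*)}{L_j\,\psi(u^*)} .
\end{align*}
So the first error occurs at step $j$ with probability at most
$E\min(1,e^{\imath}/L_j)$, where
\begin{align*}
\imath=\log\frac{\varphi_{\mathbf V_j}(\mathbf U_j)}{\psi(\mathbf U_j)}
=mr_j+\tfrac12\big(|\mathbf G'|^2-|\mathbf G|^2\big)
\end{align*}
and each of $\mathbf G$, $\mathbf G'$ is a standard normal vector. Thus
$\imath$ has mean $mr_j$ and variance at most $2m$. By Chebyshev's
inequality, this probability is at most
$2m^{-1/2}+\exp(-m^{3/4})\le3m^{-1/2}$. Summing over $j$ proves (b).

For (c), let $|v'-v|\le\varepsilon$. A point $(u,t)$ can tie with or
beat $(u^*,t^*)$ on input $v'$ only if
\begin{align*}
t/\varphi_v(u)\le\tau e^{\langle u-u^*,\,v'-v\rangle}
\le\tau e^{\varepsilon|u-u^*|}.
\end{align*}
The last bound does not involve $v'$. The expected number of other
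points that satisfy it is
\begin{align*}
E\Big[\tau\int\varphi_v(u)\big(e^{\varepsilon|u-u^*|}-1\big)du\Big]
=E\,e^{\sqrt2\,\varepsilon|\mathbf G|}-1\le C\varepsilon\sqrt m .
\end{align*}
Here we used $e^y-1\le ye^y$, the Cauchy-Schwarz inequality, and
$E\,e^{|\mathbf G|^2/(4m)}\le\sqrt2$.

\subsection{Proof of Lemma \ref{spec}}\label{app:spec}
Let $M=p\lfloor1/(p\Delta)\rfloor$ and $\tau_j=(j-1)\Delta$ for
$1\le j\le M$. Divide $[0,1]$ into $M/p$ cells of length $p\Delta$,
extending the last cell to the point $1$. Each cell contains $p$ of the
$\tau_j$. Let $w_j\in[\Delta,2\Delta]$ be $1/p$ times the length of the
cell containing $\tau_j$, and put $y_j=\sqrt{w_j}S(\tau_j)$.

For $z\in\mathbb R^M$, let $\Psi z$ be the function that is a
polynomial of degree less than $p$ on each cell and equals
$z_j/\sqrt{w_j}$ at $\tau_j$. By scaling and the equivalence of norms
on polynomials,
\begin{align*}
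\kappa^{-1}|z|^2\le\|\Psi z\|^2\le\kappa|z|^2 ,
\end{align*}
where $\kappa\ge1$ depends only on $p$, and $\kappa=1$ for $p=1$.
Interpolation reproduces the polynomials in (\ref{adm}), and the
Lagrange basis is bounded on each cell. Hence
$e_0:=E\|S-\Psi y\|^2\le C\Delta^a$.

Let $\nu_k$ and $\mu_k$ be the ordered covariance eigenvalues of $y$
and $\Psi y$, so that $\nu_k\le\kappa\mu_k$. Mirsky's inequality
\cite{Mir}, extended to Hilbert-Schmidt operators by finite-rank
approximation, states that the ordered singular values satisfy
$\sum_k(s_k(A_1)-s_k(A_2))^2\le\|A_1-A_2\|_{\rm HS}^2$. Apply it to the
maps $f\mapsto\langle S,f\rangle$ and $f\mapsto\langle\Psi y,f\rangle$.
This gives $\sum_k(\sqrt{\lambda_k}-\sqrt{\mu_k})^2\le e_0$.

Let $F$ be concave and increasing with $F(0)=0$. The function
$\Phi(u)=F(u^2)^{1/2}$ is increasing and $\Phi(u)/u$ is nonincreasing.
So $\Phi$ is subadditive, and hence Lipschitz with constant
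$F'(0)^{1/2}$. Also, $F(\nu_k)\le\kappa F(\mu_k)$. The triangle
inequality in $\ell^2$ yields
\begin{align}
\Big(\sum_kF(\nu_k)\Big)^{1/2}\le\sqrt\kappa\left[
\Big(\sum_kF(\lambda_k)\Big)^{1/2}+\big(F'(0)e_0\big)^{1/2}\right].
\label{pert}
\end{align}
Set $V=y/\sqrt\theta$, that is, $c_j^2=w_j/\theta$. For
$F(\lambda)=\frac12\log(1+\lambda/\theta)$, the sum on the left of
(\ref{pert}) is $\sum_jr_j$. For
$F(\lambda)=\lambda\theta/(\lambda+\theta)$, it is
$E|y-E[y\mid U]|^2$. Estimating $S$ by $\Psi E[y\mid U]$, we obtain
\begin{align}
\Big(\sum_jr_j\Big)^{1/2}&\le\sqrt\kappa
\left[\sqrt{R_b(\theta)}+\sqrt{e_0/\theta}\right],\label{pr}\\
\big(E\|S-E[S\mid U]\|^2\big)^{1/2}&\le
\kappa\sqrt{D_b(\theta)}+(\kappa+1)\sqrt{e_0}.\label{pd}
\end{align}

For (\ref{spec1}), let $k_0=\min(r,\Delta^{-a/(x-1)})$ and
$\theta=C_1k_0^{-x}$. Then $e_0\le Ck_0^{1-x}$. By Lemma~\ref{asym},
the right side of (\ref{pr}) is at most $\sqrt{k_0}$ if the constant
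$C_1$ is large enough. The square of the right side of (\ref{pd}) is
then at most $Ck_0^{1-x}$, as required.

For the last claim, take $p=1$ and $a=\alpha$, and choose $\theta$ with
$R_b(\theta)=(1-\epsilon)r$. Then $\theta=\Theta(r^{-x})$,
$e_0/\theta=o(r)$ and $e_0=o(D_b(\theta))$. Apply Lemma~\ref{asym} and
let $\epsilon\to0$ slowly. In both cases $c_j^2\le C\Delta r^x$.

\subsection{Proof of Theorem \ref{upper}}\label{app:upper}
We may assume that $a\ge\alpha$. We may also assume that $N$ and
$\Gamma$ exceed suitable constants, since otherwise the zero estimate
gives (\ref{up1}). Put
\begin{align*}
A=x+2+x/\alpha,\qquad m=\lceil R^{8A}\rceil,\qquad
\delta=R^{-38A/\alpha}.
\end{align*}
Let $\Delta$ be the smallest multiple of $1/(N-1)$ that is at least
$R^{-x/\alpha}$. Then
\begin{align}
\Delta^a\le C(R^{-x}+N^{-a}),\label{Delta}
\end{align}
and likewise with $\alpha$ in place of $a$. Apply Lemma~\ref{spec} with
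a rate $r=O(R)$ to be chosen below, so that $M\le R^A$ and
$c_j\le R^A$. Then apply Lemma~\ref{code} with block length $m$. The
decoder fails with probability $O(R^{-3A})$, and
\begin{align}
\sum_j\log L_j\le m(r+1).\label{size}
\end{align}

\emph{Agreement.} Define the cluster
$\mathcal C_j=\{i:|t_i-\tau_j|\le\delta\}$. It has at least
$\delta N/2$ members. Each member applies $f_j$ to $c_j$ times its own
vector of $m$ samples. By condition 2, Dudley's entropy bound
\cite{Dud} gives
\begin{align*}
E\max_{i\in\mathcal C_j}|S(t_i)-S(\tau_j)|\le C\delta^{\alpha/2},
\end{align*}
with $C$ independent of the size of the cluster. Take
$\varepsilon=R^{-7A}$. By Markov's inequality and
Lemma~\ref{code}(c), the probability that some member of some cluster
$\mathcal C_j$ fails to obtain $f_j(\mathbf V_j,\omega)$ is at most
\begin{align}
CM\left(R^Am\,\delta^{\alpha/2}/\varepsilon+\varepsilon\sqrt m\right)
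=O(R^{-2A}).\label{agree}
\end{align}

\emph{Transmission.} A \emph{$Q$-ary symbol} is one of $Q$ equally
spaced points in $[-1,1]$, including the endpoints. Let
\begin{align*}
Q=\lfloor h_-\delta\sqrt\Gamma/(2R)\rfloor,\qquad
r=\log Q-2=R-O(\log R).
\end{align*}
Cluster $j$ is given $\lceil\log L_j/\log Q\rceil$ slots of its own. By
(\ref{size}), the total is at most $m(r+1)/\log Q+M\le m$. In these
slots each member sends the base-$Q$ digits of its label as $Q$-ary
symbols multiplied by $\sqrt{P/N}$, and all other sensors are silent.
If the members agree, the collector receives the symbol with gain at
least $h_-\delta\sqrt\Gamma/2$. Half the distance between received
points is then at least $R$, so each symbol is decoded wrongly with
probability at most $e^{-R^2/2}$. Altogether, the collector recovers
all $\mathbf U_j$ outside an event $\mathcal E$ of probability
$O(R^{-2A})$.

\emph{Reconstruction.} For each realization, the collector computes
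$E[S\mid U]$ from the decoded values and projects it onto the ball
$\{\|s\|\le R\}$. The projection increases the norm of the error by at
most $(\|S\|-R)^+$. All moments of $\|S\|$ are finite, and
$E[\mathbf 1_{\mathcal E}(\|S\|+R)^2]=O(R^{2-A})$ by the Cauchy-Schwarz
inequality. The distortion $D$, averaged over $\omega$, thus satisfies
\begin{align}
\sqrt D\le\big(E\|S-E[S\mid U]\|^2\big)^{1/2}+O(R^{-x/2}).\label{clip}
\end{align}
Some value of $\omega$ does at least as well as the average, and
$|X_i|\le\sqrt{P/N}$ for every $\omega$. Lemma~\ref{spec} and
(\ref{Delta}) now give (\ref{up1}). Under the hypothesis of
(\ref{up2}), we have $\Delta^\alpha=o(r^{1-x})$ and
$2r\sim\log\Gamma$, so the last part of Lemma~\ref{spec} applies.

\subsection{Proof of Theorem \ref{exact}}\label{app:exact}
Fix $0<\epsilon<1/6$, $\Lambda\ge1$ and an integer
$J\ge2\Lambda/\epsilon^2$. Let $b_1,\dots,b_J$ be given by
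nondegeneracy. We keep $A$, $m$, $\delta$, $\Delta$ and the clusters
from Appendix~\ref{app:upper}, with $a=\alpha$ and $r=\Lambda R$.
Constants may now depend on $g$, $\epsilon$, $\Lambda$ and $J$, except
for $C_2$ below. The code uses $Jm$ slots for $J$ source blocks of
length $m$.

\emph{Step 1: zero-forcing.} For a unit vector $v\in\mathbb R^J$, let
$F_v=\sum_qv_qg(\cdot,b_q)$. On each interval of the partition, $F_v$
is analytic and not identically zero. By compactness in $(t,v)$, there
are $k\ge1$ and $c>0$ such that, at each point, some derivative of
$F_v$ of order at most $k$ has modulus at least $c$. Taylor's formula
and the equivalence of norms on polynomials give
$\max_I|F_v|\ge c|I|^k$ for every sufficiently short subinterval $I$ of
an interval of the partition.

The set $\{t\in[0,1]:|t-\tau_j|\le\delta\}$ contains such a
subinterval of length $\delta/2$. Since $F_v$ is Lipschitz, it follows
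that $|F_v|\ge c\delta^k$ on a part of this set of length $c\delta^k$.
The hypothesis $R=N^{o(1)}$ gives $N\delta^k\to\infty$, so this part
contains at least $cN\delta^k$ sensors. Replace each $b_q$ by the
nearest sensor position. This changes $F_v$ by $O(1/N)=o(\delta^k)$.
With $\mathbf g_i=(g(t_i,b_q))_{q\le J}$, we conclude that
\begin{align*}
\mathsf G_j=\frac1N\sum_{i\in\mathcal C_j}\mathbf g_i\mathbf g_i^T
\succeq c_0\delta^{3k}I
\end{align*}
for some $c_0>0$ and all $j$.

Put $\gamma=c_0\delta^{3k}/(Jh_+)=\Gamma^{-o(1)}$. To send
$\xi\in[-1,1]^J$, each $i\in\mathcal C_j$ transmits
\begin{align*}
X_i=\gamma\sqrt{P/N}\,\mathbf g_i^T\mathsf G_j^{-1}\xi .
\end{align*}
Then $|X_i|\le\sqrt{P/N}$ and
$\sum_ig(t_i,b_q)X_i=\gamma\sqrt\Gamma\,\xi_q$ for every $q$.

Let team $q$ consist of the sensors within distance
$\Gamma^{-\epsilon}$ of $b_q$. It has at least $N\Gamma^{-\epsilon}/2$
members. A member $i$ adds $g(t_i,t_i)X_i$ to its received signal.
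Since $g$ is Lipschitz, it obtains
\begin{align*}
\gamma\sqrt\Gamma\,\xi_q+O(\Gamma^{1/2-\epsilon})+Z_i .
\end{align*}
Let the $\xi_q$ be $Q_1$-ary symbols, with
$Q_1=\lfloor\Gamma^{\epsilon/2}\rfloor$. For large $\Gamma$, half the
distance between received points exceeds the middle term by at least
$\Gamma^{1/4}$. Each member therefore misreads a given symbol with
probability at most $e^{-\sqrt\Gamma/2}$.

\emph{Step 2: informing the teams.} The clusters take turns. Each sends
its labels for the $J$ source blocks in parallel, with the label of
block $q$ going to team $q$. Since $\log Q_1\sim\epsilon R$,
(\ref{size}) shows that this takes at most
$2\Lambda m/\epsilon\le\epsilon Jm$ slots. Let $\tilde S$ be the
projected reconstruction of a block computed from the true labels. By
Lemma~\ref{spec}, (\ref{Delta}) and (\ref{clip}), its distortion
satisfies
\begin{align*}
D_1\le(C_2\Lambda^{1-x}+o(1))R^{1-x},
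\end{align*}
where $C_2$ depends only on the process.

\emph{Step 3: centralized quantization.} Choose $\theta$ with
$R_c(\theta)=(1-6\epsilon)R$. Apply Lemma~\ref{code} to the $O(R)$
variables
\begin{align*}
V_k=(1/\theta-1/\lambda_k)^{1/2}\langle S,\phi_k\rangle,\qquad
\lambda_k>\theta .
\end{align*}
Their sum rate is $R_c(\theta)$, and
$E\|S-E[S\mid U]\|^2=D_c(\theta)$. Project the reconstructions as in
(\ref{clip}), and fix a good value of the common randomness. This
produces a list of at most $\exp(m((1-6\epsilon)R+1))$ reproduction
blocks, all of whose components have norm at most $R$. The entry
nearest to the source block has expected distortion
$D_2\le(1+o(1))D_c(\theta)$.

Each team member selects the entry nearest to its copy of $\tilde S$,
with a fixed rule for ties. By the triangle inequality, the entry
nearest to the true $\tilde S$ has distortion at most
$(\sqrt{D_2}+2\sqrt{D_1})^2$.

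\emph{Step 4: delivery.} The teams take turns sending the selected
index. They use $Q_2$-ary symbols multiplied by $\sqrt{P/N}$, with
$Q_2=\lfloor\Gamma^{1/2-2\epsilon}\rfloor$. Since
$\log Q_2\sim(1-4\epsilon)R$ and
$1-6\epsilon<(1-\epsilon)(1-4\epsilon)$, each team needs at most
$(1-\epsilon)m$ slots. The total, with Step 2, is at most $Jm$. Half
the distance between the nominal received points is at least
$h_-\Gamma^\epsilon/2$.

Suppose that the clusters agree on all labels. The expected number of
members of a team who misread some symbol in Step 2 is at most
$NJm\,e^{-\sqrt\Gamma/2}$. By Markov's inequality, this number is at
most $N/\sqrt\Gamma$, except with probability $O(R^{-2A})$. These
members then shift the collector's signal by at most
$2h_+\sqrt{P/N}\cdot N/\sqrt\Gamma=2h_+$. Together with (\ref{agree}),
this shows that all $J$ indices are delivered correctly, except with
probability $O(R^{-2A})$.

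As in (\ref{clip}), the failures add $O(R^{-x})$ to the distortion, and
the remaining common randomness can be fixed. By Lemma~\ref{asym},
\begin{align*}
\limsup\,\big((\log\Gamma)^{x-1}D^N\big)^{1/2}\le
\big(d_c(1-6\epsilon)^{1-x}\big)^{1/2}
+2\big(C_2(\Lambda/2)^{1-x}\big)^{1/2}.
\end{align*}
Let $\epsilon\to0$ and $\Lambda\to\infty$.

\subsection{Proof of Theorem \ref{sep}}\label{app:sep}
As before, we may assume that $N$ and $\Gamma$ are large. Let
$k=1+\lceil(\log N)/R\rceil$, so that $2\le k\le2N$. We describe a
round of $k$ slots in which one sensor conveys a real symbol $u$ of
average power at most one.

In slot $1$, this sensor sends $(P/\sqrt\Gamma)^{1/2}u$. Every other
sensor $j$ rescales its received signal to the form
$W_j^{(1)}=u+\text{noise}$. The sender sets its own $W^{(1)}$ equal to
$u$. Define
\begin{align*}
\sigma_1^2=\frac N{h_-^2\sqrt\Gamma},\qquad
\sigma_{l+1}^2=\varepsilon(2+\sigma_l^2),\qquad
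\varepsilon=\frac8{h_-^2\Gamma}\le\Gamma^{-1/2}.
\end{align*}
The noises in the $W_j^{(1)}$ are independent, with variances at most
$\sigma_1^2$. In slot $l+1$, every sensor $i$ sends
$\gamma_lW_i^{(l)}$, where $\gamma_l^2=P/(2N(2+\sigma_l^2))$. Every
node $j$, including the collector, forms
\begin{align*}
W_j^{(l+1)}=\frac{Y_j}{\gamma_l\sum_{i\ne j}h_{ij}}
=\sum_{i\ne j}p_{ij}W_i^{(l)}+\zeta_j^{(l+1)} .
\end{align*}
The weights $p_{ij}$ are positive, sum to one over $i$, and are at most
$2h_+/(h_-N)$. The new noises $\zeta_j^{(l+1)}$ are independent, with
variances at most $\sigma_{l+1}^2$.

Compositions of such averages again have weights at most
$2h_+/(h_-N)$. Also,
$\sigma_l^2\le\varepsilon^{l-1}\sigma_1^2+4\varepsilon$. Thus, for
$l\le k$, the error $W_j^{(l)}-u$ is Gaussian and independent of $u$,
with variance at most
\begin{align*}
\sigma_l^2+\frac{2h_+}{h_-N}\sum_{l'<l}\sigma_{l'}^2
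\le\sigma_l^2+\frac{2h_+}{h_-N}(2\sigma_1^2+4k\varepsilon)
\le\sigma_l^2+\frac C{\sqrt\Gamma}.
\end{align*}
For large $\Gamma$, this shows that relaying costs each sensor an
average power of at most $P/(2N)$. Since $\varepsilon^{k-1}\le1/N$, it
also shows that the collector sees $u$ in noise of variance at most
$C/\sqrt\Gamma$. Each round is therefore one use of a Gaussian channel
of capacity at least $R/3$.

Put $r=R/(8k)\ge cR\min(1,R/\log N)$. If $r<1$, the zero estimate
proves the theorem. Otherwise, apply Lemma~\ref{spec} with this $r$ and
$\Delta=1/(N-1)$. By (\ref{rates}), $r_j\le Cr^x/N$. Give the sensor at
$\tau_j$ the fraction $\frac12(r_j/r+1/N)$ of the rounds. These
fractions sum to at most one, and each supports a rate greater than
$r_j$. Each is also at most $CR^x/N\le\sqrt\Gamma/(2N)$, so sending its
own symbols costs a sensor an average power of at most $P/(2N)$.

Use Lemma~\ref{code} with $m\to\infty$, and carry the labels by
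single-user channel codes with vanishing maximal error probability.
Project the reconstruction onto a large ball as in (\ref{clip}), and
let the radius grow after $m$. The distortion tends to at most
$C(r^{1-x}+N^{-a})$, which proves the theorem.

\end{document}
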